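\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\kk}{\mathbf k}

\begin{document}

\title[The L'vov--Kaplansky conjecture in prime power size]{On the L'vov--Kaplansky conjecture for matrices of prime power size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an algebraically closed field, let $p$ be a prime, and let $f$ be a multilinear polynomial of arbitrary degree that takes a nonscalar value on $M_n(F)$. The L'vov--Kaplansky conjecture predicts that the image of $f$ coincides with its linear span. We prove that the image is Zariski dense in its span if $F$ has characteristic $p$ and $n$ is a power of $p$, and also if $F$ has characteristic $0$, $n=p$, and $f$ has rational coefficients. In both cases, for $n=p$, the image contains every traceless nonderogatory matrix. For arbitrary coefficients in characteristic $0$ and every prime power $n$, the image has codimension at most $1$ in its span. Finally, we prove the full conjecture for $3\times 3$ matrices over algebraically closed fields of characteristic $3$.
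\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an infinite field and let $A=M_n(F)$. A noncommutative polynomial is {\em multilinear} if it has the form
$$f=\sum_{\pi\in S_m}\alpha_\pi X_{\pi(1)}\cdots X_{\pi(m)},\qquad \alpha_\pi\in F.$$
Its image $f(A)$ consists of all $f(a_1,\dots,a_m)$ with $a_i\in A$. We call $f$ {\em noncentral} if it takes a nonscalar value. The space $\spn f(A)$ is then either $A$ or the space $[A,A]$ of traceless matrices \cite{BK}. The L'vov--Kaplansky conjecture asserts that $f(A)=\spn f(A)$.

Bre\v sar \cite{B} approached this conjecture through Waring's problem. He showed that, in characteristic $0$, a bounded number of values of a noncentral polynomial suffice to express any traceless matrix. The bounds were later lowered in \cite{BS1,BS2,BV}; see also \cite{BM}. Here we are interested in what a single value can be.

The conjecture has been proved when $n$ is $2$ or the degree $m$ is small compared with $n$. Kanel-Belov, Malev, and Rowen settled the case $n=2$ over quadratically closed fields \cite{KMR2}, and Malev did so over $\mathbb R$ \cite{Mal}. Over $\mathbb C$, Vitas completed the case $m=3$ \cite{V1}, begun by Dykema and Klep \cite{DK}, and recently proved the conjecture for all $n$ exceeding a bound that depends on $m$ \cite{V2}. Much less is known when $n\ge 3$ is fixed and $m$ is arbitrary. Even the {\em density conjecture}, which only asks that $f(A)$ be Zariski dense in its span and is the analogue of Borel's theorem on word maps \cite{Bo}, has remained open. The results we know of in this range are a list of possible images for $n=3$ \cite{KMR3} and, in characteristic not dividing $n$, the estimates $\dim f(A)\ge 14$ for $n=4$ and
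\begin{equation}\label{old}
\dim f(A)\ge n^2-n+3\qquad (n\ge 5)
\end{equation}
from \cite{KMRp}; see the survey \cite{KMRY}. A single conjugacy class can already have dimension $n^2-n$. Thus \eqref{old} provides three independent parameters for the eigenvalues, where $n-1$ or $n$ are expected.

The results of this paper, proved in Section \ref{s3}, place no restriction on $m$. To describe them, assume that $F$ is algebraically closed, $n\ge 3$, and $f$ is noncentral. Recall that a matrix is {\em nonderogatory} if its minimal and characteristic polynomials coincide. The remaining matrices form a subvariety of codimension $3$.

The first main theorem (Theorem \ref{tp}) proves the density conjecture whenever $F$ has characteristic $p$ and $n$ is a power of $p$. For $n=p$ it shows that every nonderogatory matrix in $\spn f(A)$ is a value of $f$. The second (Theorem \ref{tq}) concerns characteristic $0$. If $n$ is any prime and $f$ has rational coefficients, then $f(A)$ contains every traceless nonderogatory matrix and is dense in its span. In particular, the density conjecture holds for $M_p(\mathbb Q)$ (Corollary \ref{cdense}). The third (Theorem \ref{tc}) allows arbitrary coefficients in characteristic $0$. For every prime power $n$, it replaces \eqref{old} by
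$$\dim f(A)\ge \dim\spn f(A)-1.$$
For the remaining $n$ we obtain a weaker estimate, which still shows that the number of independent eigenvalue parameters tends to infinity with $n$ (Corollary \ref{call}). Finally, Theorem \ref{t3} proves the L'vov--Kaplansky conjecture itself for $n=3$ in characteristic $3$. As far as we know, this is the first matrix algebra of size greater than $2$ for which it is established. The same theorem proves the conjecture on $M_3(\mathbb C)$ for real polynomials with traceless values. The general conjecture is not settled here, and the last subsection describes what is missing.

We begin, as in \cite{KMR3,KMRp}, by letting each variable run over one cyclic diagonal of $A$. This yields multilinear maps with diagonal values that commute with the cyclic shift (see \cite{CM,GM} for other uses of this grading). The new point is that the shift is unipotent modulo $p$ when $n$ is a power of $p$, and that a long Jordan block forces a multilinear map to have a large image. Section \ref{s2} develops this principle. Its use of $K$-theory is in the spirit of the Lefschetz formula for coherent sheaves \cite{BFQ}, of the description of cohomology rings through fixed point schemes \cite{AC}, and of Borsuk--Ulam theorems for cyclic $p$-groups \cite{Vick}.

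\section{On multilinear maps commuting with a cyclic $p$-group}\label{s2}

Matrices play no role in the four subsections of this section. We fix a prime $p$, a power $q>1$ of $p$, and an algebraically closed field $F$ of characteristic $0$ or $p$. Let $\sigma$ generate a cyclic group of order $q$ acting linearly on finite-dimensional spaces $U_1,\dots,U_m,W$. Let
$$\Phi\colon U_1\times\dots\times U_m\to W$$
be a nonzero multilinear map such that $\Phi(\sigma x_1,\dots,\sigma x_m)=\sigma\Phi(x_1,\dots,x_m)$. The Zariski closure of its image is an irreducible cone, whose dimension we denote by $\dim\Phi$.

\subsection{Basic lemmas}
Put $R=\mathbb F_p$ in characteristic $p$. In characteristic $0$, put $R=\mathbb Z[\zeta]$, where $\zeta\in F$ is a primitive $q$th root of unity. In either case we have a reduction map $R\to\mathbb F_p$, with $\zeta\mapsto 1$. It induces a map from
$$B=R[T_1,\dots,T_m]/(T_1^q-1,\dots,T_m^q-1)$$
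onto the corresponding algebra $\overline B$ over $\mathbb F_p$. The ring $B$ acts on multilinear maps by
$$(T_i\Phi)(x_1,\dots,x_m)=\Phi(x_1,\dots,\sigma x_i,\dots,x_m).$$
The element $T=T_1\cdots T_m$ satisfies $T\Phi=\sigma\Phi$. Let $I(\Phi)$ be the image in $\overline B$ of the annihilator of $\Phi$, and define
$$\nu(\Phi)=\min\{\ell\ge 0\,|\,(1-T)^\ell\in I(\Phi)\}.$$
Since $(1-T)^q=0$ in $\overline B$, we have $\nu(\Phi)\le q$. In characteristic $p$, $\nu(\Phi)$ is simply the least $\ell$ with $(1-\sigma)^\ell\Phi=0$.

\begin{lemma}\label{lbox}
If ${\rm char}(F)=p$, then $\dim\Phi\ge\nu(\Phi)$. Moreover, $\Phi$ has a nonzero value fixed by $\sigma$.
\end{lemma}

\begin{proof}
We show by induction on $\ell$ that $(1-\sigma)^{\ell-1}\Phi\ne 0$ implies $\dim\Phi\ge\ell$. This is clear for $\ell=1$, so let $\ell\ge 2$. Replace the $U_i$ by $\sigma$-stable subspaces of minimal total dimension on which $(1-\sigma)^{\ell-1}\Phi$ is still nonzero. Let $\Phi_i$ be obtained from $\Phi$ by restricting the $i$th variable to $(1-\sigma)U_i$. This is a proper subspace, since $1-\sigma$ is nilpotent. Hence $(1-\sigma)^{\ell-1}\Phi_i=0$ for every $i$. It follows that the closure of the image of $\Phi_i$ is properly contained in that of $\Phi$, and irreducibility gives $\dim\Phi>\dim\Phi_i$. On the other hand, the identity
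\begin{equation}\label{tel}
1-T=\sum_{i=1}^m T_1\cdots T_{i-1}(1-T_i)
\end{equation}
shows that $(1-\sigma)^{\ell-2}\Phi_i\ne 0$ for some $i$. By induction, $\dim\Phi_i\ge\ell-1$.

For the last assertion, restrict to $\sigma$-stable subspaces of minimal total dimension on which $\Phi\ne 0$. Then all $\Phi_i$ vanish, and \eqref{tel} gives $(1-\sigma)\Phi=0$.
\end{proof}

In characteristic $0$ we have two ways of estimating $\nu(\Phi)$.

\begin{lemma}\label{lnu}
Let ${\rm char}(F)=0$.
\begin{enumerate}
\item[{\rm (a)}] Let $O$ be a valuation ring of $F$ with residue characteristic $p$. Suppose that, in some bases, $\Phi$ and the actions of $\sigma$ have coefficients in $O$. If the reduction $\overline\Phi$ satisfies $(1-\sigma)^{\ell-1}\overline\Phi\ne 0$, then $\nu(\Phi)\ge\ell$.
\item[{\rm (b)}] Let $q=p$. Suppose that $\Phi$ and the actions of $\sigma$ are defined over a subfield $F_0$ with $[F_0(\zeta):F_0]=p-1$. If $(1-\sigma)\Phi\ne 0$, then $\nu(\Phi)\ge p-1$. If also $(1+\sigma+\dots+\sigma^{p-1})\Phi\ne 0$, then $\nu(\Phi)=p$.
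\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $\zeta$ lies in $O$ and reduces to $1$. Therefore $I(\Phi)$ annihilates $\overline\Phi$.

(b) Write $P\in B$ as $\sum_{j=0}^{p-2}\zeta^jP_j$, where the $P_j$ have integer coefficients. If $P\Phi=0$, then every $P_j\Phi=0$, because $1,\zeta,\dots,\zeta^{p-2}$ are linearly independent over $F_0$. Thus each element of $I(\Phi)$ is the reduction of an integer polynomial that annihilates $\Phi$.

Call $t=(t_1,\dots,t_m)$ {\em admissible} if $\Phi(x_1,\dots,x_m)\ne 0$ for some $x_i$ with $\sigma x_i=t_ix_i$. Every annihilator of $\Phi$ vanishes at such a $t$. The value $\Phi(x_1,\dots,x_m)$ is an eigenvector of $\sigma$ with eigenvalue $t_1\cdots t_m$. As $(1-\sigma)\Phi\ne 0$, there is an admissible $t$ with $\varepsilon=t_1\cdots t_m\ne 1$. If $(1-T)^{p-2}$ were in $I(\Phi)$, evaluation at $t$ would give $(1-\varepsilon)^{p-2}\in p\mathbb Z[\zeta]$. This is impossible, since $p$ is a unit multiple of $(1-\varepsilon)^{p-1}$.

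The additional hypothesis provides an admissible $t'$ with $t_1'\cdots t_m'=1$. In $\overline B$ we have $(1-T)^{p-1}=1+T+\dots+T^{p-1}$. If this element were in $I(\Phi)$, then $1+T+\dots+T^{p-1}-pQ$ would annihilate $\Phi$ for some integer polynomial $Q$. We would get $Q(t)=0$ and $Q(t')=1$, although these two numbers are congruent modulo $1-\zeta$.
\end{proof}

\subsection{A lemma on sheaves supported on the zero set}
In this subsection and the next, we assume that $\dim U_i\ge q$ for all $i$. Let
$$Y=\PP(U_1)\times\dots\times\PP(U_m),$$
and let $Z\subseteq Y$ be the zero set of $\Phi$. Let $L_i$ be the pullback of $\OO(-1)$ from the $i$th factor, and let $L=L_1\otimes\dots\otimes L_m$. The Grothendieck ring of coherent sheaves on $Y$ is
$$K_0(Y)=\mathbb Z[L_1,\dots,L_m]\big/\big((1-L_1)^{\dim U_1},\dots,(1-L_m)^{\dim U_m}\big).$$
A class in $K_0(Y)$ is determined by the Euler characteristics of its twists by line bundles. In particular, classes are constant in flat families over a connected base. Note also that $\sigma$ acts trivially on $K_0(Y)$. Since $(1-T_i)^q=0$ in $\overline B$, there is a ring homomorphism
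$$\kappa\colon K_0(Y)\to\overline B/I(\Phi),\qquad L_i\mapsto T_i.$$
By the definition of $\nu(\Phi)$,
\begin{equation}\label{nonzero}
\kappa\big((1-L)^{\ell-1}\big)\ne 0\qquad\text{for }1\le\ell\le\nu(\Phi).
\end{equation}
Below, ``equivariant'' refers to the group generated by $\sigma$.

\begin{lemma}\label{lK}
If $\mathcal G$ is an equivariant coherent sheaf on $Y$ whose support is contained in $Z$, then $\kappa[\mathcal G]=0$.
\end{lemma}

\begin{proof}
Let $S$ be the ring of polynomial functions on $U_1\times\dots\times U_m$. It is $\mathbb Z^m$-graded, and $\sigma$ acts by $(\sigma s)(x)=s(\sigma^{-1}x)$. Let $S_+$ be its maximal graded ideal. The coordinates of $\Phi$ generate a $\sigma$-stable ideal of $S$. Filtering $\mathcal G$ by the powers of this ideal, we may assume that $\mathcal G$ comes from a finitely generated graded equivariant $S$-module $M$ annihilated by these coordinates.

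There is a finite graded free resolution $M_\bullet$ of $M$ with a compatible action of $\sigma$. Indeed, cover $M$ by $S\otimes G$, where $G$ is a finite-dimensional graded $\sigma$-stable generating subspace, and repeat with the kernel. By Hilbert's syzygy theorem, some kernel is free. Let $G_{j,d}$ be the component of degree $d\in\mathbb Z^m$ of $M_j/S_+M_j$. Writing $\mathbf T^d=T_1^{d_1}\cdots T_m^{d_m}$, set
$$P=\sum_{j,d}(-1)^j\tr(\sigma|G_{j,d})\,\mathbf T^d\in B.$$
Each trace lies in $R$ and reduces to $\dim G_{j,d}$ in $\mathbb F_p$. So the reduction of $P$ represents $\kappa[\mathcal G]$, and it suffices to prove that $P\Phi=0$.

Let $B_F=F\otimes_RB$. Given $u_i\in U_i$, put
$$\xi_i=\sum_{j=0}^{q-1}T_i^{-j}\otimes\sigma^ju_i\in B_F\otimes_F U_i.$$
Then $\sigma\xi_i=T_i\xi_i$. Evaluation at $\xi=(\xi_1,\dots,\xi_m)$ makes $B_F$ an $S$-algebra, and $(\sigma s)(\xi)=\mathbf T^{-d}s(\xi)$ for $s$ of degree $d$. Consequently the formula
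$$\Theta(b\otimes e)=b\,\mathbf T^{\deg e}\otimes\sigma e\qquad(e\text{ homogeneous})$$
defines a $B_F$-linear endomorphism of the complex $B_F\otimes_SM_\bullet$. In homogeneous bases ordered by total degree, $\Theta$ is block triangular. Its alternating trace is therefore $P$.

Let $\varphi\in S$ be a coordinate of $\Phi$. Since $\varphi M=0$, multiplication by $\varphi$ on $M_\bullet$ is null-homotopic. Hence $\varphi(\xi)\Theta$ is null-homotopic, and its alternating trace $\varphi(\xi)P$ is zero. We conclude that
$$(P\Phi)(\xi)=P\cdot\Phi(\xi)=0\quad\text{in }B_F\otimes_F W.$$
The coefficient of the monomial $1$ in $(P\Phi)(\xi)$ is $(P\Phi)(u_1,\dots,u_m)$. Thus $P\Phi=0$.
\end{proof}

\subsection{How large is the image of $\Phi$?}
We first extend Lemma \ref{lbox} to characteristic $0$. The second assertion below will be applied to the trace of a polynomial.

\begin{theorem}\label{tdim}
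If ${\rm char}(F)=0$, then $\dim\Phi\ge\nu(\Phi)$. Suppose further that $\sigma$ fixes no nonzero vector of $W$, and let $h$ be a nonzero $\sigma$-invariant multilinear form on $U_1\times\dots\times U_m$. Then the map $(\Phi,h)$, with values in $W\oplus F$, satisfies $\dim(\Phi,h)\ge\nu(\Phi)+1$.
\end{theorem}

\begin{proof}
Write $\nu=\nu(\Phi)$. We may assume that $\nu\ge1$ (in fact this is automatic, as an annihilator of $\Phi$ vanishes at some tuple of $q$th roots of unity). For the first assertion, take $h=0$. Let $X\subseteq\PP(W\oplus F)$ be the closure of the projectivized image of $(\Phi,h)$.

By equivariant resolution of singularities \cite{AW}, there is a smooth projective variety $X'$ with an equivariant birational morphism to $X$, such that the projection $X\dashrightarrow\PP(W)$ becomes a morphism on $X'$. Let $N$ be the pullback of $\OO_{\PP(W)}(-1)$ to $X'$. By \cite{RY}, the indeterminacy of an equivariant rational map to a complete variety can be resolved by successive blow-ups with smooth invariant centers. We thus obtain such a composition of blow-ups $\rho\colon Y'\to Y$ and an equivariant morphism $\psi\colon Y'\to X'$ induced by $(\Phi,h)$. Consider the additive map
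$$\theta=\kappa\circ\rho_*\circ\psi^*\colon K_0(X')\to\overline B/I(\Phi),$$
where pullback and pushforward are taken in $K$-theory.

The map $\Phi$ gives an equivariant injection $\rho^*L\to\psi^*N$, which is an isomorphism outside $\rho^{-1}(Z)$. The cokernels of its tensor powers are equivariant, and their direct images under $\rho$, including the higher ones, are supported on $Z$. Since $\rho_*\rho^*$ is the identity on $K_0(Y)$, Lemma \ref{lK} gives $\theta(N^j)=\kappa(L^j)$ for all $j\ge0$. By \eqref{nonzero},
\begin{equation}\label{theta}
\theta\big((1-N)^{\nu-1}\big)\ne 0.
\end{equation}
Now $(1-N)^{\nu-1}$ is the class of the Koszul complex of $\nu-1$ general sections of the globally generated line bundle $N^{-1}$. If $\dim X'<\nu-1$, these sections have no common zero and the class vanishes. Hence $\dim X'\ge\nu-1$, which is the first assertion.

For the second, suppose that $\dim X'=\nu-1$. Then $(1-N)^{\nu-1}$ is a sum of classes $[\OO_z]$ of points $z\in X'$. The class $\rho_*\psi^*[\OO_z]$ does not depend on $z$. Indeed, by the projection formula, the Euler characteristic of its twist by a line bundle $H$ is the rank of $\psi_*\rho^*[H]\in K_0(X')$. To contradict \eqref{theta}, it is thus enough to find one point $z$ with $\theta[\OO_z]=0$.

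Choose a tuple $x$ of eigenvectors of $\sigma$ with $h(x)\ne 0$. The product of their eigenvalues is $1$, so $\Phi(x)$ is fixed by $\sigma$ and must be zero. Thus $x$ defines a fixed point of $Y$ that is mapped to $[0:1]\in X$. The fiber of a smooth equivariant blow-up over a fixed point is a projective space with a linear action of $\sigma$, and so it has a fixed point. Hence there is a fixed point $x'\in Y'$ above $x$. The point $z=\psi(x')$ is fixed and lies above $[0:1]$, so that $\psi^{-1}(z)\subseteq\rho^{-1}(Z)$. It follows that $\rho_*\psi^*[\OO_z]$ is an alternating sum of classes of equivariant sheaves supported on $Z$. By Lemma \ref{lK}, $\theta[\OO_z]=0$.
\end{proof}

A dense image may still avoid a given curve. The next theorem, valid in both characteristics, excludes this for curves with suitable symmetry. It will be important that the curve is covered by an irreducible {\em $\sigma$-stable} family of arguments.

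\begin{theorem}\label{tcurve}
Suppose that $\nu(\Phi)\ge\dim W$. Let $C$ be a smooth irreducible projective curve on which $\langle\sigma\rangle$ acts with a fixed point $o$, and let $\lambda\colon C\to\PP(W)$ be an equivariant morphism. Then
$$\mathcal Y=\{(x,t)\in Y\times C\,|\,\Phi(x)\text{ lies in the line }\lambda(t)\}$$
contains a $\sigma$-stable irreducible closed subset that maps onto $C$ and is not contained in $Z\times C$.
\end{theorem}

\begin{proof}
Call an irreducible closed subset of $\mathcal Y$ {\em essential} if it maps onto $C$ and is not contained in $Z\times C$. Suppose that no essential subset is $\sigma$-stable. For a coherent sheaf $\mathcal H$ on $Y\times C$, put
$$\mu(\mathcal H)=\kappa\big[\mathcal H|_{Y\times\{t\}}\big]\qquad\text{for general }t\in C.$$
By generic flatness, $\mu$ is well defined and additive on exact sequences. It is unchanged when $\mathcal H$ is translated by $\sigma$. We claim that $\mu(\mathcal H)=0$ for every equivariant $\mathcal H$ supported on $\mathcal Y$, and argue by Noetherian induction on the support.

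Assume first that no component of the support is essential. The quotient $\mathcal H'$ of $\mathcal H$ by its $\OO_C$-torsion is equivariant, flat over $C$, and supported on $Z\times C$. By flatness, $\mu(\mathcal H)=\kappa[\mathcal H'|_{Y\times\{o\}}]$. Since $o$ is fixed, this is zero by Lemma \ref{lK}.

Otherwise, let $V_1,\dots,V_r$ be the distinct translates of an essential component. Then $r>1$ divides $q$, so $p$ divides $r$. Let $\mathcal H_j\subseteq\mathcal H$ be the subsheaf of sections supported on $V_j$. These subsheaves are permuted cyclically by $\sigma$. Hence $\bigoplus_j\mathcal H_j$ is equivariant and $\mu(\bigoplus_j\mathcal H_j)=r\mu(\mathcal H_1)=0$. The equivariant map $\bigoplus_j\mathcal H_j\to\mathcal H$ is an isomorphism at the generic points of the $V_j$. Its kernel and cokernel therefore have strictly smaller support than $\mathcal H$, and the claim follows.

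Let $c=\dim W$, and let $\mathcal Q$ be the vector bundle of rank $c-1$ on $C$ with fibers $W/\lambda(t)$. The map $\Phi$ defines an invariant section of $L^{-1}\boxtimes\mathcal Q$ with zero set $\mathcal Y$. The homology sheaves $\mathcal K_j$ of its Koszul complex are equivariant and supported on $\mathcal Y$. The claim gives
$$\kappa\big((1-L)^{c-1}\big)=\sum_j(-1)^j\mu(\mathcal K_j)=0,$$
contrary to \eqref{nonzero}.
\end{proof}

\subsection{A lemma on targets of small dimension}
The following lemma does not involve $\sigma$, and is needed only for $3\times3$ matrices. Part (a) is known \cite{Mal}. For a given $i$, we write $\Phi(u,x')$ for the value of $\Phi$ with $u$ in position $i$ and the tuple $x'$ in the other positions. Put
$$N_i=\{z\in W\,|\,z\wedge\Phi(u,x')\wedge\Phi(v,x')=0\text{ for all }u,v,x'\}.$$
We say that $\Phi$ {\em misses} a one-dimensional subspace if it takes no nonzero value in it.

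\begin{lemma}\label{lsmall}
Suppose that the values of $\Phi$ span $W$.
\begin{enumerate}
\item[{\rm (a)}] If $\dim W=2$, then $\Phi$ is surjective.
\item[{\rm (b)}] If $\dim W=3$ and $\Phi$ misses two distinct lines, then two distinct lines occur among $N_1,\dots,N_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_i$ be the maximal rank of the linear maps $u\mapsto\Phi(u,x')$ in position $i$. Two general tuples can be joined, by changing one entry at a time, through tuples at which $\Phi\ne0$. So if all $r_i\le 1$, the image lies in a line. This proves (a).

In (b), all $r_i$ are at most $2$. Fix $i$ with $r_i=2$ and identify $\bigwedge^2W$ with $W^*$. By Gauss' lemma,
$$\Phi(u,x')\wedge\Phi(v,x')=b(u,v,x')\,\eta(x'),$$
where $b$ is a nonzero polynomial and $\eta$ is a $W^*$-valued polynomial with coprime coordinates. In each vector variable $x_j$, $j\ne i$, both $b$ and $\eta$ are homogeneous, and their degrees add up to $2$. Let $J$ be the set of those $j$ for which $\eta$ has positive degree in $x_j$.

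Let $y$ span a missed line and put $\eta_y=\langle\eta,y\rangle$. Whenever $\eta(x')\ne0$ and $b(\cdot,\cdot,x')\ne0$, the image of $\Phi$ contains the plane $\ker\eta(x')$, and so $\eta_y(x')\ne0$. Hence $\eta_y\ne 0$, and every irreducible factor of $\eta_y$ divides $b$. It follows that $b$ and $\eta$ both have degree $1$ in each $x_j$ with $j\in J$. Thus $\eta_y$ is square-free, it divides $b$, and $b/\eta_y$ involves no $x_j$ with $j\in J$.

Let $y'$ span a second missed line. The ratio $\eta_y/\eta_{y'}$ involves only the $x_j$ with $j\in J$. It equals $(b/\eta_{y'})/(b/\eta_y)$, which involves none of them. So it is a constant $\alpha$, and $0\ne y-\alpha y'\in N_i$. Since $N_i$ is the intersection of all $\ker\eta(x')$ and the values of $\Phi$ span $W$, $N_i$ is a line. If this line were the same for all $i$ with $r_i=2$, then $\Phi$ modulo this line would have rank at most $1$ in every position. By the first paragraph, its values could not span the two-dimensional quotient.
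\end{proof}

\section{L'vov--Kaplansky type results for polynomials of arbitrary degree}\label{s3}

We now return to matrices. Unless stated otherwise, $F$ is algebraically closed, $A=M_n(F)$ with $n\ge3$, and $f=f(X_1,\dots,X_m)$ is a noncentral multilinear polynomial. The first subsection connects $f$ with Section \ref{s2}, and the next two contain the main results.

\subsection{On restrictions to cyclic diagonals}
We use three standard observations. First, $f(A)$ is invariant under conjugation and multiplication by scalars. Second, the value of $f$ at a tuple of matrix units is either diagonal or a multiple of a matrix unit. Third, over an infinite field, a conjugation invariant subspace containing a nonscalar matrix contains all traceless matrices. Indeed, it contains a nondiagonal matrix. Conjugation by diagonal matrices then shows that it contains some $e_{ij}$ with $i\ne j$, and the conjugates of $e_{ij}$ span $[A,A]$.

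Indices will be read modulo $n$. The spaces
$$A_k=\spn\{e_{j,j+k}\,|\,j\in\mathbb Z/n\}$$
form a $\mathbb Z/n$-grading of $A$. We write $D=A_0$ for the diagonal matrices and $D_0=D\cap[A,A]$. The inner automorphism $\tau\colon e_{ij}\mapsto e_{i+1,j+1}$ preserves every $A_k$. For $\kk=(k_1,\dots,k_m)\in(\mathbb Z/n)^m$, put $|\kk|=\sum_ik_i$. Then $f$ restricts to a multilinear map
$$f_\kk\colon A_{k_1}\times\dots\times A_{k_m}\to A_{|\kk|}$$
that commutes with $\tau$. By multilinearity,
\begin{equation}\label{span}
\text{the values of all $f_\kk$ with $|\kk|=k$ span }A_k\cap\spn f(A).
\end{equation}
When $n$ is a power of $p$, we apply Section \ref{s2} to the maps $f_\kk$ with $q=n$ and $\sigma=\tau$.

If $c_1,\dots,c_n$ are nonzero, the matrix
\begin{equation}\label{cyc}
\diag(\lambda_1,\dots,\lambda_n)+\sum_{j=1}^nc_je_{j,j+1}
\end{equation}
has characteristic polynomial $\prod_j(z-\lambda_j)-c_1\cdots c_n$. It is nonderogatory: after subtracting any scalar and deleting the first column and the last row, we are left with an invertible triangular matrix.

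The next lemma is essentially contained in \cite{KMRp}. By $\dim f(A)$ we mean the dimension of the Zariski closure of $f(A)$.

\begin{lemma}\label{lorb}
The set $f(A)$ contains a matrix $\sum_jc_je_{j,j+1}$ with all $c_j\ne0$. If $|\kk|=0$, then
$$\dim f(A)\ge n^2-n+\dim f_\kk.$$
The inequality is strict if $f_\kk$ has only traceless values but $f$ does not.
\end{lemma}

\begin{proof}
By \eqref{span}, some $f_\kk$ with $|\kk|=1$ is nonzero. Its $n$ coordinates are permuted cyclically by $\tau$. So none of them vanishes identically, and neither does their product.

Let $X$ be the closure of $f(A)$, and let $\Omega$ be the closure of the set of characteristic polynomials of matrices in $X$. Both are irreducible. By the first assertion, a general matrix in $X$ is nonderogatory, so its conjugacy class has dimension $n^2-n$. Hence $\dim X\ge n^2-n+\dim\Omega$. Only finitely many diagonal matrices share a characteristic polynomial, so the values of $f_\kk$ with $|\kk|=0$ give a subset of $\Omega$ of dimension $\dim f_\kk$. Under the last hypothesis, this subset lies in a proper closed subset of $\Omega$.
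\end{proof}

We can now pass from general values to prescribed ones. Theorem \ref{tcurve} supplies diagonal values whose characteristic polynomial is correct up to its constant term. We then adjust that term by changing a single variable.

\begin{lemma}\label{lkey}
Suppose that either ${\rm char}(F)=0$ and $n$ is a power of $p$, or ${\rm char}(F)=p=n$. Let $W$ be $D$ or $D_0$, and suppose that some $f_\kk$ takes values in $W$ and satisfies $\nu(f_\kk)\ge\dim W$. Then $f(A)$ contains every nonderogatory matrix if $W=D$, and every traceless nonderogatory matrix if $W=D_0$.
\end{lemma}

\begin{proof}
Let $\chi\in F[z]$ be monic of degree $n$, with no term in $z^{n-1}$ if $W=D_0$. Nonderogatory matrices with the same characteristic polynomial are similar. So it is enough to find one nonderogatory value of $f$ with characteristic polynomial $\chi$.

Assume first that $\chi'\ne0$. For an indeterminate $u$, the polynomial $\chi(z)-u$ is irreducible and separable over $F(u)$. Let $C$ be the smooth projective curve of its splitting field $F(\lambda_1,\dots,\lambda_n)$, where the $\lambda_j$ are the roots, and let $o\in C$ be a pole of $u$. The field $F(\lambda_1)$ has only one place above $u=\infty$. Therefore the stabilizer of $o$ in the Galois group is transitive on the roots. In characteristic $0$ this stabilizer is cyclic, and for $n=p$ its order is divisible by $p$. In either case it contains an $n$-cycle. Let $\sigma$ act on $C$ by this element, and number the roots so that
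$$\lambda(t)=\diag\big(\lambda_1(t),\dots,\lambda_n(t)\big)$$
satisfies $\lambda(\sigma t)=\sigma\lambda(t)$. This rational map takes values in $W$ and extends to an equivariant morphism $C\to\PP(W)$.

Take the subset of $Y\times C$ provided by Theorem \ref{tcurve}, and let $V$ be its preimage in $\prod_i(A_{k_i}\setminus\{0\})\times C$. Then $V$ is irreducible and $\sigma$-stable. At a general point $(x,t)$ of $V$ we have $u(t)\ne0,\infty$, the $\lambda_j(t)$ are distinct, and $f(x)=\beta\lambda(t)$ with $\beta\ne0$. At such a point,
$$\sum_{i=1}^m f(x_1,\dots,[e_{12},x_i],\dots,x_m)=[e_{12},f(x)]=\beta\big(\lambda_2(t)-\lambda_1(t)\big)e_{12}\ne0.$$
Hence there is an index $i$ with the following property. If we put $v\in A_{k_i+1}$ in position $i$ and write
$$f(x_1,\dots,v,\dots,x_m)=\sum_jc_j(x,v)e_{j,j+1},$$
then $c_1$ does not vanish identically on $V\times A_{k_i+1}$. This variety is $\sigma$-stable and $c_{j+1}(\sigma x,\sigma v)=c_j(x,v)$, so no $c_j$ vanishes identically on it. As it is irreducible, we can choose a point $(x,t,v)$ at which all the above conditions hold and all $c_j$ are nonzero.

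For $\alpha\ne0$, the matrix $\beta^{-1}f(x_1,\dots,x_i+\alpha\beta v,\dots,x_m)$ lies in $f(A)$ and has the form \eqref{cyc}. Its characteristic polynomial is
$$\chi(z)-u(t)-\alpha^nc_1\cdots c_n.$$
It remains to choose $\alpha$ with $\alpha^nc_1\cdots c_n=-u(t)$.

Now let $\chi'=0$. Then ${\rm char}(F)=p=n$ and $\chi=z^p-\gamma$. If $\gamma\ne0$, a scalar multiple of the matrix in Lemma \ref{lorb} has the desired property. Suppose that $\gamma=0$. Take a nonzero $f_{\kk'}$ with $|\kk'|=1$, and write $f_{\kk'}=\sum_{j=0}^{p-1}c_je_{j,j+1}$. The multilinear forms $c_j$ satisfy $c_j\circ\sigma^j=c_0$. Let $g$ be an irreducible factor of $c_0$ that also divides some $c_j$ with $j\ne0$. Then $g\circ\sigma^j$ divides $c_0$ and involves the same vector variables as $g$. Since $c_0$ is multilinear, $g\circ\sigma^j$ is proportional to $g$. Since $p$ is prime, so is $g\circ\sigma$. If this held for every irreducible factor of $c_0$, all the $c_j$ would be proportional. But at a tuple of matrix units at most one of them is nonzero. Hence some irreducible factor of $c_0$ divides no other $c_j$. At a general zero of this factor, the value of $f$ is nilpotent of rank $n-1$, as required.
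\end{proof}

\subsection{Main theorems and their consequences}
We begin in positive characteristic.

\begin{theorem}\label{tp}
Let $F$ be an algebraically closed field of characteristic $p$, let $A=M_n(F)$ where $n\ge3$ is a power of $p$, and let $f$ be a noncentral multilinear polynomial. Then $f(A)$ is Zariski dense in $\spn f(A)$. If $n=p$, then $f(A)$ contains every nonderogatory matrix in $\spn f(A)$.
\end{theorem}

\begin{proof}
Let $W=D\cap\spn f(A)$ and $c=\dim W$. As an $F[\sigma]$-module, $D$ is isomorphic to $F[z]/(z-1)^n$, and $W$ is either $D$ or $D_0=(1-\sigma)D$. Hence $(1-\sigma)^{c-1}W\ne0$. By \eqref{span}, some $\kk$ with $|\kk|=0$ satisfies $(1-\sigma)^{c-1}f_\kk\ne0$, so that $\nu(f_\kk)=c$. Lemmas \ref{lbox} and \ref{lorb} give
$$\dim f(A)\ge n^2-n+c=\dim\spn f(A).$$
The second assertion follows from Lemma \ref{lkey}.
\end{proof}

The condition on $F_0$ in the next theorem is satisfied by $F_0=\mathbb Q$ for every $p$.

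\begin{theorem}\label{tq}
Let $F$ be an algebraically closed field of characteristic $0$, let $A=M_p(F)$ where $p\ge 3$ is a prime, and let $f$ be a noncentral multilinear polynomial. Suppose that the coefficients of $f$ lie in a subfield $F_0$ over which $1+z+\dots+z^{p-1}$ is irreducible. Then $f(A)$ contains every traceless nonderogatory matrix and is Zariski dense in $\spn f(A)$.
\end{theorem}

\begin{proof}
By \eqref{span}, some $f_\kk$ with $|\kk|=0$ takes a nonscalar value, that is, $(1-\sigma)f_\kk\ne0$. Note that $(1+\sigma+\dots+\sigma^{p-1})d=\tr(d)1$ for $d\in D$. So Lemma \ref{lnu}\,(b) gives $\nu(f_\kk)\ge p-1$, and $\nu(f_\kk)=p$ unless $f_\kk$ takes its values in $D_0$. In either case Lemma \ref{lkey} applies and proves the first assertion. The closure of $f(A)$ is thus an irreducible variety containing the hyperplane $[A,A]$. It is therefore $[A,A]$ or $A$.
\end{proof}

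If $F_0$ is an infinite field with algebraic closure $F$, then $f(M_n(F_0))$ is dense in $f(M_n(F))$. The two theorems therefore yield the density conjecture in the following cases.

\begin{corollary}\label{cdense}
Let $F_0$ be an infinite field and let $n\ge3$. Suppose that either $n$ is a power of the characteristic of $F_0$, or $F_0=\mathbb Q$ and $n$ is prime. Then, for every multilinear polynomial $f$ over $F_0$, the Zariski closure of $f(M_n(F_0))$ in $M_n(F_0)$ is $\{0\}$, the space of scalar matrices, the space of traceless matrices, or $M_n(F_0)$.
\end{corollary}

We turn to arbitrary coefficients in characteristic $0$. By Chevalley's extension theorem, $F$ then has a valuation ring $O$ whose residue field $E$ has characteristic $p$. The field $E$ is algebraically closed.

\begin{theorem}\label{tc}
Let $F$ be an algebraically closed field of characteristic $0$, let $A=M_n(F)$ where $n\ge3$ is a power of $p$, and let $f$ be a noncentral multilinear polynomial.
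\begin{enumerate}
\item[{\rm (a)}] We have $\dim f(A)\ge\dim\spn f(A)-1$.
\item[{\rm (b)}] Suppose that, for some $O$ as above, $f$ has coefficients in $O$ and its reduction $\overline f$ satisfies $\dim_E\spn\overline f(M_n(E))=\dim_F\spn f(A)$. Then $f(A)$ contains every nonderogatory matrix in $\spn f(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\pi\colon A\to A/F1$ be the quotient map. After multiplying $f$ by a scalar, we may assume that $\pi f$ maps all tuples of matrix units into the free $O$-module $M_n(O)/O1$, and that its reduction
$$g\colon M_n(E)^m\to M_n(E)/E1$$
is nonzero. The map $g$ respects the $\mathbb Z/n$-grading. It commutes with conjugation, because ${\rm GL}_n(O)$ maps onto ${\rm GL}_n(E)$. By the third observation at the beginning of this section, the span of its values contains the class of $e_{11}-e_{22}$. Lemma \ref{lnu}\,(a) now shows the following:
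\begin{equation}\label{red}
\begin{gathered}
\text{if $(1-\sigma)^{\ell-1}(e_{11}-e_{22})$ is not scalar in $M_n(E)$,}\\
\text{then $\nu(\pi f_\kk)\ge\ell$ for some $\kk$ with $|\kk|=0$.}
\end{gathered}
\end{equation}
In $M_n(E)$, the matrix $(1-\sigma)^{n-3}(e_{11}-e_{22})=(1-\sigma)^{n-2}e_{11}$ is not scalar, since $1-\sigma$ maps it to the identity matrix. We may thus choose $\kk$ with $\nu(\pi f_\kk)\ge n-2$.

We can identify $f_\kk$ with the pair $(\pi f_\kk,\tr f_\kk)$, and $\sigma$ fixes no nonzero vector of $D/F1$. Theorem \ref{tdim} gives $\dim f_\kk\ge n-2$, and $\dim f_\kk\ge n-1$ if $\tr f_\kk\ne0$. By Lemma \ref{lorb}, $\dim f(A)\ge n^2-2$. If $\spn f(A)=A$, the same lemma gives $\dim f(A)\ge n^2-1$, whether or not $\tr f_\kk$ vanishes.

(b) The hypothesis implies that $\overline f$ is noncentral. Let $W=D\cap\spn f(A)$ and $c=\dim W$. The proof of Theorem \ref{tp}, applied to $\overline f$, provides $\kk$ with $|\kk|=0$ and $(1-\sigma)^{c-1}\overline f_\kk\ne0$. By Lemma \ref{lnu}\,(a), $\nu(f_\kk)\ge c$, and Lemma \ref{lkey} applies.
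\end{proof}

The same proof gives some information for all other sizes. Note that the largest prime power dividing $n$ tends to infinity with $n$.

\begin{corollary}\label{call}
Let $n=qr$, where $q>1$ is a power of $p$ and $r>1$ is prime to $p$. If $F$ is algebraically closed of characteristic $0$ or $p$, then $\dim f(M_n(F))\ge n^2-n+q$ for every noncentral multilinear polynomial $f$.
\end{corollary}

\begin{proof}
Use $\sigma=\tau^r$, which has order $q$. In characteristic $p$,
$$(1-\sigma)^{q-1}(e_{11}-e_{22})=\sum_{j=0}^{q-1}(e_{1+jr,1+jr}-e_{2+jr,2+jr}).$$
This matrix is not scalar (if $r=2$, then $p$ is odd). If ${\rm char}(F)=p$, apply \eqref{span} and Lemma \ref{lbox}. If ${\rm char}(F)=0$, apply \eqref{red}, whose proof is unchanged, and Theorem \ref{tdim}. In both cases $\dim f_\kk\ge q$ for some $\kk$ with $|\kk|=0$, and Lemma \ref{lorb} completes the proof.
\end{proof}

\subsection{The case of $3\times3$ matrices}
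For $n=3$ there are few derogatory matrices, and they can be treated directly.

\begin{theorem}\label{t3}
Let $F$ be an algebraically closed field, let $A=M_3(F)$, and let $f$ be a noncentral multilinear polynomial.
\begin{enumerate}
\item[{\rm (a)}] If ${\rm char}(F)=3$, then $f(A)$ is equal to $[A,A]$ or $A$. Thus the L'vov--Kaplansky conjecture holds for $A$.
\item[{\rm (b)}] Suppose that ${\rm char}(F)=0$ and that the coefficients of $f$ lie in a subfield $F_0$ containing no primitive cube root of unity. Then $f(A)\supseteq[A,A]$.
\end{enumerate}
\end{theorem}

\begin{proof}
A derogatory $3\times3$ matrix is either diagonalizable or similar to a scalar multiple of $e_{12}$ or of $1+e_{12}$. The nonderogatory matrices are covered by Theorems \ref{tp} and \ref{tq}. A nonzero multiple of $e_{12}$ is a value of $f$ at matrix units.

Consider the diagonal matrices. In case (a), the proof of Theorem \ref{tp} provides an $f_\kk$ whose values span $W=D\cap\spn f(A)$. In case (b), take any $f_\kk$ with a nonscalar diagonal value. The span $W$ of its values is $\sigma$-stable and defined over $F_0$, so it is $D_0$ or $D$. We claim that, in both cases, $f_\kk$ maps onto $W$. For $W=D_0$ this is Lemma \ref{lsmall}\,(a). Let $W=D$. The spaces $N_i$ attached to $f_\kk$ are $\sigma$-stable, and in case (b) they are defined over $F_0$. The only such line is $F1$. By Lemma \ref{lsmall}\,(b), $f_\kk$ misses at most one line, which must then be $\sigma$-stable. In case (a) that line would be $F1$, which is not missed by Lemma \ref{lbox}. In case (b) it would be one of the three eigenspaces of $\sigma$. None of these is missed, since the values of $f_\kk$ at tuples of eigenvectors lie in eigenspaces and span $D$. This proves the claim, and with it (b).

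It remains to show that, in characteristic $3$, $f(A)$ contains a matrix similar to $1+e_{12}$. Identify $A$ with the algebra of linear operators on $F[z]/(z^3)$. Let $a$ be multiplication by $z$ and let $b=d/dz$. Then $[b,a]=1$, and the elements $a^ib^j$, $0\le i,j\le2$, form a basis of $A$. Assigning to $a^ib^j$ the degree $i-j$ defines a $\mathbb Z$-grading of $A$, whose component of degree $2$ is $Fa^2$. Define homogeneous linear operators $\delta_0,\dots,\delta_3$ on $A$ by
$$\delta_0(y)=[b,y],\qquad (1+sa)^{-1}y(1+sa)=y+\sum_{r=1}^3s^r\delta_r(y)\quad(s\in F).$$
This conjugation fixes $a$ and sends $b$ to $b+s-s^2a+s^3a^2$. Thus
$$\delta_0(a^ib^j)=ia^{i-1}b^j,\qquad\delta_1(a^ib^j)=ja^ib^{j-1},\qquad\delta_3(b)=a^2,$$
and $\delta_1,\delta_2,\delta_3$ all lower the degree in $b$. Hence all four operators are strictly triangular when the basis is ordered first by $j$ and then by $i$.

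Choose graded subspaces $U_1,\dots,U_m$ of $A$, stable under all $\delta_r$, of minimal total dimension such that $M=\spn f(U_1,\dots,U_m)$ contains $a^2$. This is possible since $a^2$ is traceless. The space $M$ is graded and stable under all $\delta_r$. By triangularity, $U_i'=\sum_r\delta_r(U_i)$ is a proper subspace of $U_i$, and it is again graded and stable. Let $M_i$ be defined like $M$, with $U_i'$ in place of $U_i$. By minimality, $M_i$ has zero component of degree $2$. Since $f$ commutes with conjugation and $\delta_0$ is a derivation, $\delta_r(M)\subseteq\sum_iM_i$ for all $r$. Therefore $a^2\notin\delta_3(M)$, and so $b\notin M$.

Suppose that $M$ contained an element outside $F[a]$. Applying suitable powers of $\delta_1$ and $\delta_0$ and rescaling, we would obtain an element of $M$ in $b+F[a]$. Its component of degree $-1$ is $b$, a contradiction. Hence $M\subseteq F[a]$, and equality holds because $M$ contains $a^2$ and is stable under $\delta_0$.

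We apply Lemma \ref{lsmall}\,(b) to the restriction $\Phi\colon U_1\times\dots\times U_m\to F[a]$ of $f$. For each $i$, the span of the elements $\Phi(u,x')\wedge\Phi(v,x')$ is stable under $\delta_0$, acting as a derivation of the exterior algebra. To see this, replace every argument $w$ by $w+s\delta_0(w)$ and take the coefficient of $s$. Its annihilator $N_i$ is then stable under $\delta_0$ too. The only $\delta_0$-stable line in $F[a]$ is $F1$, so $\Phi$ misses at most one line. In particular, $1+\gamma a^2\in f(A)$ for some $\gamma\ne0$. Since $a^2$ is nilpotent of rank one, this matrix is similar to $1+e_{12}$.
\end{proof}

\subsection{Concluding remarks}
The one dimension left open by Theorem \ref{tc}\,(a) reflects known open problems. For $n=3$ it amounts to the question of whether the cube of a noncentral multilinear polynomial can be central; see \cite{KMR3,KMRY,Sp}. For $n=4$ it includes the possibility, isolated in \cite{KMRp}, that every value has a spectrum of the form $\{\pm\lambda,\pm\mu\}$. Theorem \ref{tq} shows that, in prime size $p$, any exception must have coefficients over which the $p$th cyclotomic polynomial becomes reducible. In that theorem we have not shown that every nonderogatory matrix of nonzero trace is attained when $\spn f(A)=A$, although this does hold under the hypothesis of Theorem \ref{tc}\,(b). Our arguments also say nothing about fields of positive characteristic prime to $n$.

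Cyclic symmetry alone does not turn density into surjectivity.

\begin{example}
Let ${\rm char}(F)=2$ and $q=4$. Let $\sigma$ permute cyclically the coordinates of $U_1=F^2$, $U_2=\{v\in F^4\,|\,\sum_jv_j=0\}$, and $W=F^4$. The map
$$\Phi(u,v)=(u_0v_0,\,u_1v_1,\,u_0v_2,\,u_1v_3)$$
commutes with $\sigma$. The sum of its coordinates is not identically zero, so $\nu(\Phi)=4$ and the image is dense. However, $\Phi(u,v)=(1,0,1,1)$ would force $v_0=v_2$, $v_1=0$, and $v_3\ne0$, which is impossible in $U_2$.
\end{example}

For an algebraically closed field $F$ of characteristic $p$, Theorem \ref{tp} reduces the L'vov--Kaplansky conjecture for $M_p(F)$ to the following question, which Theorem \ref{t3} answers for $p=3$.

\begin{question}
Let $F$ be algebraically closed of characteristic $p\ge5$, and let $f$ be a noncentral multilinear polynomial on $M_p(F)$. Is every derogatory matrix in the span of the image of $f$ a value of $f$?
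\end{question}

\end{document}
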